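# A SHORT PROOF THAT THE LARGEST COUNTABLE INDUCTIVE SET IS A MOUSE SET

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $A_{\rm HYP}$ be the set of reals which are ordinal definable over some level of $L(\mathbb R)$ below the first admissible one. Rudominer proved that $A_{\rm HYP}$ is the set of reals of the minimal mouse with $\omega$ Woodin cardinals cofinal in its ordinals. We give a new proof, in which both inclusions come from short inductions on ordinals. It uses no stationary tower forcing, no illfounded generic ultrapowers, and no determinacy.

## Contents

0. Introduction
1. Comparison Lemma for Inductively Iterable Mice
2. Inductive Correctness
3. $\Sigma^*_n$ Correctness: Martin's Theorem

## 0. Introduction

Several of the countable sets of reals singled out by descriptive set theory are *mouse sets*, that is, they have the form $\mathbb R\cap M$ for a mouse $M$. Under large cardinal hypotheses, the reals which are $\Delta^1_{n+2}$ in a countable ordinal are those of $M_n$ (Martin, Steel and Woodin [St2]), and the reals ordinal definable in $L(\mathbb R)$ are those of $M_\omega$ (Steel and Woodin [St1]). A theorem of Woodin [St4] supplies such a mouse for many intermediate levels of $L(\mathbb R)$, without saying which mouse it is. At the first admissible level, the mouse was identified by Rudominer.

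Throughout, $\kappa$ is least such that $J_\kappa(\mathbb R)$ is admissible. For a real $z$, put
$$A(z)=\{x\in\mathbb R\mid \text{for some }\beta<\kappa,\ x\text{ is definable over }J_\beta(\mathbb R)\text{ from }z\text{ and ordinals}\},$$
and let $A_{\rm HYP}=A(0)$. Under determinacy this is the largest countable inductive set. As in [Ru2], a premouse is *fairly small* if none of its initial segments, itself included, has infinitely many Woodin cardinals.

**Theorem 0.1** (Rudominer [Ru2, Theorem 2.8]). *Suppose there are $\omega$ Woodin cardinals. Let $M$ be a countable realizable premouse which is not fairly small, although all its proper initial segments are. Then $\mathbb R\cap M=A_{\rm HYP}$.*

We call such an $M$ a *minimal mouse*. Its Woodin cardinals form a cofinal $\omega$-sequence. The Woodin cardinals of $V$ ensure that a minimal mouse exists, and our proof has no other use for them.

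Rudominer proves $\mathbb R\cap M\subseteq A_{\rm HYP}$ with a coinductive notion of iterability. That notion does not determine branches uniquely, so he reruns Steel's argument with dovetailed comparisons, and then uses the stationary tower to find a branch at stage $\omega_1$. For the converse he makes all reals generic, fits together $\omega$ many stationary tower generics, and examines the wellfounded part of the resulting ultrapower.

We replace these arguments by two observations. First, iterability of fairly small mice can be defined *inductively*. Branches are then unique by induction on the stages, and ordinary comparison works, provided every $A(z)$ is countable. Second, a win for the open player in a game on $\mathbb R$ can be certified by a proper initial segment of $M$. One Woodin cardinal handles the first move, and shorter initial segments certify the resulting positions. This gives $A_{\rm HYP}\subseteq M$, and it also gives the countability that the comparison needs.

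Both ideas have predecessors. Our operator $\Phi$ is one round of Steel's weak iteration game. Comparing weakly iterable mice by means of $Q$-structures, and iterating realizable mice by means of a homogeneous collapse, are also his methods ([St1], [St3, §§6–7]). Our certificates are related to the $(\alpha,n)$-big mice of [Ru1], to the mouse witnesses of [St4], and to the repeated drops in [AMS]. Closest are the prewitnesses with which Schlutzenberg [Sch] removed the stationary tower from a mouse set theorem at a lower level.

We work in ZFC, and use the terminology of [MiSt] and [St3]. What we quote is general admissibility theory and basic fine structure. No result of [Ru2] is used.

### The Pointclass of Inductive Sets

A *position* is a nonempty finite sequence of reals. Player $I$ extends positions of odd length by one real, and player $II$ extends those of even length. Given a set $B$ of positions, call $p$ *winning* if $I$ can force play from $p$ to reach $B$. Winning positions have ordinal ranks. If $p\notin B$ is winning, then $p^\frown y$ is winning and of smaller rank for some $y$ if $I$ is to move, and for all $y$ if $II$ is to move.

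**Proposition 0.2.**

(a) (Gandy; see [Ba, Ch. VI].) *Let $\Phi$ be an operator on subsets of $\mathrm{HC}$, defined over $(\mathrm{HC},\in)$ by a formula in which the set variable occurs only positively. Put $I_\alpha=\Phi(\bigcup_{\beta<\alpha}I_\beta)$ and $I_\infty=\bigcup_{\alpha<\kappa}I_\alpha$. Then $\Phi(I_\infty)=I_\infty$. For $\alpha<\kappa$, the set $I_\alpha$ is definable from $\alpha$ over $J_\beta(\mathbb R)$ for all large $\beta<\kappa$.*

(b) ([BGM], [Mo, §7C].) *If $S\subseteq\mathbb R$ is inductive, that is, $\Sigma_1$ over $J_\kappa(\mathbb R)$ in the parameter $\mathbb R$, then there is an arithmetical $B$ such that $x\in S$ iff $\langle x\rangle$ is winning.*

### Fairly Small Premice

We write $o(P)$ for the height of a premouse $P$, and $P|\gamma$ for its initial segment of height $\gamma$. As usual, Woodinness in a premouse is witnessed by extenders on its sequence. "Drop" means drop in model.

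**Lemma 0.3.** *Let $Q$ be fairly small.*

(a) *If $\delta$ is Woodin in $Q$, then no extender $E$ on the $Q$-sequence has $\mathrm{crit}(E)\le\delta\le\mathrm{lh}(E)$.*

(b) *Iterates of $Q$ are fairly small. The map along a nondropping branch sends the Woodin cardinals of $Q$ onto those of the iterate.*

*Proof.* (a) Cardinals do not index extenders, so we would have $\delta<\mathrm{lh}(E)$. Then $\delta$ is Woodin in the ultrapower of $Q|\mathrm{lh}(E)$ by $E$. By reflection, $\mathrm{crit}(E)$ is a limit of Woodin cardinals there, so $Q|\mathrm{crit}(E)$ is not fairly small.

(b) Being Woodin is $\Pi_1$, and so is the fair smallness of all proper initial segments. That a given finite list contains all the Woodin cardinals is $\Pi_2$. So only maps of degree $0$ need comment, and these are cofinal and $\Sigma_1$-elementary. By acceptability, $Q|\theta$ correctly identifies the Woodin cardinals below any cardinal $\theta$ of $Q$. This accounts for every cardinal of the target except its largest, if there is one, and that is the image of the largest cardinal of $Q$. $\square$

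### Realizable Premice

Let $\langle N_\xi\rangle$ be the construction with full background extenders of [MiSt] and [St1]. A *realization* of $P$, of *degree* $k$ and *index* $\xi$, is a weak $k$-embedding $P\to\mathfrak C_k(N_\xi)$. It yields realizations of $P$ of all lower degrees with the same index. It also yields realizations of each proper initial segment of $P$, of all degrees, with smaller index. We say $P$ is *realizable* if it has a realization of degree $0$, and we let $r(P)$ be the least index of one. Thus $N\lhd P$ implies $r(N)<r(P)$.

In a *putative* iteration tree the last model may be illfounded. A *maximal* branch of $\mathcal T$ is a cofinal branch of $\mathcal T\restriction\lambda$, for a limit $\lambda\le\mathrm{lh}(\mathcal T)$, other than the branch chosen by $\mathcal T$ at $\lambda$.

**Proposition 0.4** (Branch existence; [St1], [St3, §6]). *Let $P$ be countable, with a realization of degree $k$ and index $\xi$. Let $\mathcal T$ be a countable putative $k$-maximal tree on $P$. Then there is a model $R$, either the last model of $\mathcal T$ or the model of a maximal branch, which has a realization of its degree in $\mathcal T$ and of index $\le\xi$. The index is $<\xi$ if the branch to $R$ drops.*

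Background extenders lift through forcing of size less than the least measurable cardinal. So Proposition 0.4 also holds in such extensions, with the same models $N_\xi$.

**Proposition 0.5** (Condensation; [MiSt, §8] and [St1], in the form given in [Ru1, §1]). *Let $P$ be a minimal mouse, $\nu$ a cardinal of $P$, and $a\in P|\nu$. If some $N\lhd P$ with $\nu\in N$ satisfies $\varphi[a]$, then the least such $N$ projects to $\nu$. In particular $o(N)<(\nu^+)^P$.*

## 1. Comparison Lemma for Inductively Iterable Mice

In this section we prove that $\mathbb R\cap M\subseteq A_{\rm HYP}$ under the following hypothesis, which will be verified in Section 2.

$$A(z)\text{ is countable for every real }z.\tag{$*$}$$

**Definition 1.1.** A *$Q$-pair* is a pair $(Q,\delta)$, with $Q$ a countable fairly small premouse and $\omega\le\delta\le o(Q)$, such that:

- no extender $E$ on the $Q$-sequence has $\mathrm{crit}(E)\le\delta\le\mathrm{lh}(E)$;
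- $\rho_{k+1}(Q)\le\delta$ for some $k$, the least such $k$ being the *degree* of the pair;
- for this $k$, $Q$ is $k$-sound and $\delta$-sound. That is, $p_{k+1}(Q)\setminus\delta$ is solid, and $Q$ is the $r\Sigma_{k+1}$ hull of $\delta\cup p_{k+1}(Q)$.

A *tree on $(Q,\delta)$* is a countable putative $k$-maximal tree on $Q$ whose extenders have length, and hence critical point, above $\delta$.

Let $b$ be a wellfounded cofinal branch of a tree $\mathcal T$. Put $\delta_b=\delta(\mathcal T)$. Let $Q_b$ be the longest initial segment of $M^{\mathcal T}_b$ in which $\delta_b$ is Woodin, or $M_b^{\mathcal T}|\delta_b$ if there is none. For a maximal branch $b$, use the same notation in $\mathcal T\restriction\sup b$.

The next proposition collects the standard facts about these $Q$-structures. See [St3, 3.11, 3.12 and 6.10–6.14], regarding $Q$ as a premouse over $Q|\delta$. The cutpoint condition in (a) comes from Lemma 0.3.

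**Proposition 1.2.**

(a) *Let $b$ be a wellfounded cofinal branch of a countable normal tree $\mathcal T$ on a countable premouse. Suppose that $\mathcal T$ is on a $Q$-pair, or that $Q_b$ is a fairly small proper initial segment of $M_b^{\mathcal T}$. Then $(Q_b,\delta_b)$ is a $Q$-pair. If $Q_b=M^{\mathcal T}_b$, its degree is at most the degree of $b$.*

(b) *If $b\ne c$ are two such branches of $\mathcal T$, then neither of $Q_b,Q_c$ is an initial segment of the other.*

(c) *If $(Q,\delta)$ and $(Q',\delta)$ are $Q$-pairs with $Q|\delta=Q'|\delta$, and some coiteration of them terminates, then $Q\trianglelefteq Q'$ or $Q'\trianglelefteq Q$.*

(d) *No coiteration of two countable premice has length $\omega_1+1$.*

**Definition 1.3.** An *$X$-branch* is a wellfounded branch $b$ with $(Q_b,\delta_b)\in X$. Let $\Phi(X)$ be the set of $Q$-pairs on which every tree has either a wellfounded last model or a maximal $X$-branch. This operator is positive and first order over $\mathrm{HC}$. We call the members of $I_\infty$, as defined in Proposition 0.2(a), *inductively iterable*.

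**Lemma 1.4.** *If $(Q,\delta)$ is a $Q$-pair of degree $k$ and $Q$ has a realization of degree $k$, then $(Q,\delta)$ is inductively iterable.*

*Proof.* We use induction first on the index $\xi$ of the realization, and then on the number of Woodin cardinals of $Q$ above $\delta$. Let $\mathcal T$ be a tree on $(Q,\delta)$ with no wellfounded last model, and let $b$ be the maximal branch given by Proposition 0.4. Since $\Phi(I_\infty)=I_\infty$, it is enough to show that $(Q_b,\delta_b)\in I_\infty$.

Now $Q_b$ has a realization of the required degree with index $\le\xi$. If $b$ drops or $Q_b\lhd M^{\mathcal T}_b$, the index is smaller, and induction applies. If $\delta_b=o(Q_b)$, the only tree on $(Q_b,\delta_b)$ is trivial, so the pair is in $I_0$. Otherwise $b$ does not drop, and $\delta_b>\delta$ is Woodin in $Q_b=M_b^{\mathcal T}$. By Lemma 0.3(b), $Q_b$ has fewer Woodin cardinals above $\delta_b$ than $Q$ has above $\delta$, and induction applies again. $\square$

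**Lemma 1.5** (Comparison Lemma). *Assume $(*)$. If $(Q,\delta)$ and $(Q',\delta)$ are inductively iterable and $Q|\delta=Q'|\delta$, then $Q\trianglelefteq Q'$ or $Q'\trianglelefteq Q$.*

*Proof.* We use induction on $\alpha<\kappa$ such that both pairs are in $I_\alpha$. Let $X=\bigcup_{\beta<\alpha}I_\beta$. By the induction hypothesis and Proposition 1.2(b), a tree on either pair has at most one cofinal $X$-branch.

Suppose such a tree has chosen the $X$-branch at every limit stage. Then any maximal $X$-branch of it must be cofinal. As the pair belongs to $\Phi(X)$, the tree has a wellfounded last model or a cofinal $X$-branch. So we can coiterate $Q$ and $Q'$ through all countable stages by choosing $X$-branches. By Proposition 1.2(c), it remains to see that this coiteration terminates.

Suppose it does not. Let $z$ be a real coding the two pairs, and let $C\subseteq\omega_1$ code $z$ and the two tree orders in a canonical way. By Proposition 0.2(a), $C$ is definable from $z$ and $\alpha$ over some $J_\beta(\mathbb R)$ with $\beta<\kappa$. Every real of $L[C]$ lies in $L_{\omega_1}[C]$, and therefore in $A(z)$. By $(*)$, $\omega_1^{L[C]}<\omega_1$. But $Q$ and $Q'$ are countable in $L[C]$, and $L[C]$ can reconstruct their coiteration. This contradicts Proposition 1.2(d) in $L[C]$. $\square$

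**Corollary 1.6.** *Assume $(*)$. If $M$ is a minimal mouse, then $\mathbb R\cap M\subseteq A_{\rm HYP}$.*

*Proof.* Let $x\in\mathbb R\cap M$, and let $N\lhd M$ be least such that $x$ is definable over $N$ from parameters. Then $N$ is sound and projects to $\omega$. By Lemma 1.4, $(N,\omega)\in I_\alpha$ for some $\alpha<\kappa$. By Lemma 1.5, no other premouse of the same height has this property. So $N$ is ordinal definable over some $J_\beta(\mathbb R)$ with $\beta<\kappa$. As $N$ has a canonical wellorder, the same is true of $x$. $\square$

## 2. Inductive Correctness

We now prove the other inclusion, together with $(*)$.

A *ZFC-premouse* is a passive premouse satisfying ZFC with its extender sequence as a predicate. We keep that predicate in generic extensions. We say that $g$ is *generic at $\eta$* over $P$ if $g\in V$ is $P$-generic for $\mathrm{Coll}(\omega,{<}\eta+1)$. For $\eta=0$ this forcing is trivial. For infinite $\delta>\eta$, extending $g$ to a generic at $\delta$ amounts to forcing over $P[g]$ with $\mathrm{Coll}(\omega,\delta)$.

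We need Woodin's genericity iteration, with control of the index. For premice given with an iteration strategy this is a textbook result. Since ours are only assumed realizable, we explain how to choose the branches.

**Lemma 2.1** (Woodin). *Let $P$ be a minimal mouse, or a countable, realizable, fairly small ZFC-premouse. Let $g$ be generic at $\eta$ over $P$, let $\delta$ be the least Woodin cardinal of $P$ above $\eta$, and let $y$ be a real. Then there is a countable nondropping iteration $i:P\to P'$, with critical points above $\eta$ and $r(P')\le r(P)$, such that $y\in P'[h]$ for some $h\supseteq g$ generic at $i(\delta)$ over $P'$.*

*Proof.* Let $w$ be a real coding $g$ and $y$. Form the extender algebra at $\delta$ from extenders with critical points above $\eta$. Recall Woodin's procedure [St3, proof of 7.14]: always apply the least extender which induces an axiom of the current image of this algebra that is false of $w$. However the wellfounded branches are chosen, the resulting $0$-maximal tree $\mathcal T$ does not drop and cannot have length $\omega_1+1$. The real $w$ is generic over the last model if no such extender remains. It is also generic over $M_b^{\mathcal T}$ if $b$ is a wellfounded cofinal branch with $i_b(\delta)=\delta(\mathcal T)$, since no such extender survives in the common part of the tree.

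Let $\mu$ be the least inaccessible cardinal, and let $G\subseteq\mathrm{Coll}(\omega,{<}\mu)$ be $V$-generic. In $V[G]$ only countably many reals are ordinal definable from any one real, so $(*)$ holds there. Hence Lemmas 1.4 and 1.5 are both available in $V[G]$.

Run the procedure in $V[G]$. Call a branch $b$ *good* if $r(M_b^{\mathcal T})\le r(P)$. At a limit stage, stop if some good cofinal branch has $i_b(\delta)=\delta(\mathcal T)$. Otherwise every good cofinal $b$ has $\eta<\delta(\mathcal T)<i_b(\delta)$, so $\delta(\mathcal T)$ is not Woodin in $M_b^{\mathcal T}$. Then $Q_b\lhd M^{\mathcal T}_b$, and $(Q_b,\delta_b)$ is inductively iterable by Lemma 1.4. By Lemma 1.5 and Proposition 1.2(b), there is at most one good cofinal branch, and we choose it. Because all earlier choices were unique, no good maximal branch is non-cofinal. So Proposition 0.4 shows that the required branch exists, and that every model of $\mathcal T$ has $r\le r(P)$.

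The tree is definable in $V[G]$ from parameters in $V$, so it lies in $V$ by homogeneity. It cannot reach length $\omega_1^V+1$, so it is countable in $V$. The existence of a realization of index $\le r(P)$ for its last model, or of a good final branch with $i_b(\delta)=\delta(\mathcal T)$, is expressed by the illfoundedness of a tree in $V$. It is therefore absolute to $V$. This gives $i:P\to P'$ with $w$ generic over $P'$ for a forcing of size $i(\delta)$.

Finally, $g,y\in P'[w]$. The absorption and factor lemmas for the collapse [Je, Ch. 26] now give $h$. $\square$

If $P$ is a minimal mouse then so is $P'$, since $i$ is cofinal. For each ZFC-premouse $N\trianglelefteq P$ with $\eta<o(N)$, the map $i$ extends to an elementary embedding $N[g]\to i(N)[g]$ which fixes $g$ and all reals. Here $i(P)$ means $P'$.

Fix an arithmetical set $B$ of positions.

**Definition 2.2.** Let $N$ be a countable ZFC-premouse, let $g$ be generic at $\eta<o(N)$, and let $p\in N[g]$ be a position. We define "$N[g]$ *certifies* $p$" by recursion on $o(N)$.

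If $p\in B$, then $N[g]$ certifies $p$. If $p\notin B$, we require that $N$ have a Woodin cardinal above $\eta$. Let $\delta$ be the least one. A *move* is a pair $(h,y)$ with $h\supseteq g$ generic at $\delta$ over $N$ and $y\in\mathbb R\cap N[h]$. The move is *successful* if $N'[h]$ certifies $p^\frown y$ for some ZFC-premouse $N'\lhd N$ with $\delta<o(N')$. Then $N[g]$ certifies $p$ iff

- $I$ is to move at $p$ and some move is successful, or
- $II$ is to move at $p$ and every move is successful.

This notion is first order: there is one formula $\chi$ such that $N[g]$ certifies $p$ iff $N[g]\models\chi[p,\eta,g]$. To obtain $\chi$, apply the diagonal lemma to the definition, expressing the quantifier on $h$ by forcing, and writing "$N'[h]\models\chi[p^\frown y,\delta,h]$" for the recursive clause. The equivalence follows from the forcing theorem, by induction on $o(N)$.

**Lemma 2.3.** *Let $N$ be a countable, realizable, fairly small ZFC-premouse. If $N[g]$ certifies $p$, then $p$ is winning.*

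*Proof.* By induction on $r(N)$. We may assume $p\notin B$. If $I$ is to move, take a successful move $(h,y)$, witnessed by $N'\lhd N$. As $r(N')<r(N)$, the position $p^\frown y$ is winning, and hence so is $p$.

If $II$ is to move, let $y$ be any real. Take $i:N\to N^*$ and $h$ as in Lemma 2.1. By elementarity $N^*[g]$ certifies $p$, so the move $(h,y)$ is successful, with some witness $N'\lhd N^*$. Since $r(N')<r(N^*)\le r(N)$, the position $p^\frown y$ is winning. As $y$ was arbitrary, $p$ is winning. $\square$

**Lemma 2.4.** *Let $P$ be a minimal mouse, let $g$ be generic at $\eta$, and let $\delta<\theta$ be the first two Woodin cardinals of $P$ above $\eta$. If $p\in P[g]$ is winning, then $(P|\theta)[g]$ certifies $p$.*

*Proof.* By induction on the rank of $p$, for all $P$, $\eta$ and $g$ at once. We may assume $p\notin B$.

**Claim.** *If $(h,y)$ is a move for $(P|\theta)[g]$, and $p^\frown y$ is winning of smaller rank than $p$, then $(h,y)$ is successful.*

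*Proof of Claim.* By induction, $N'[h]$ certifies $p^\frown y$ for some ZFC-premouse $N'\lhd P$ of height above $\theta$. Choose a name $\tau\in P|(\delta^+)^P$ for $p^\frown y$, and a condition $q\in h$ forcing $\chi[\tau,\delta,\dot h]$ over $N'$. Consider the statement

> some initial segment is a ZFC-premouse containing $\tau$ and $\delta$, over which $q$ forces $\chi[\tau,\delta,\dot h]$.

It holds in a proper initial segment of $P$, and its parameters lie in $P|(\delta^+)^P$. By Proposition 0.5, it holds in an initial segment of height less than $(\delta^{++})^P<\theta$. This supplies the required witness. $\diamondsuit$

If $II$ is to move, the Claim applies to every move, and we are done.

If $I$ is to move, choose $y$ with $p^\frown y$ winning of smaller rank. Take $i:P\to P'$ and $h$ as in Lemma 2.1. The Claim, applied to $P'$, shows that $(h,y)$ is a successful move for $i(P|\theta)[g]$. So $i(P|\theta)[g]$ certifies $p$, and by elementarity so does $(P|\theta)[g]$. $\square$

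**Corollary 2.5.** *Let $P$ be a minimal mouse, let $g$ be generic at $\eta$, and let $z\in\mathbb R\cap P[g]$. Then $A(z)\subseteq P[g]$.*

*Proof.* Wellorder each $A(z)$ by least definitions, comparing first the levels $J_\beta(\mathbb R)$ over which they are made. Let $S$ be the set of $(n,m,z,w)$, coded as reals, such that

> $A(z)$ has an element outside the sequence of reals coded by $w$, and the first such element $x$ has $x(n)=m$.

Membership in $S$ can be verified at a level below $\kappa$, so $S$ is inductive. Let $B$ be given by Proposition 0.2(b) for $S$.

Suppose $x$ is the first element of $A(z)$ not in $P[g]$. Let $\delta<\theta<\lambda$ be the first three Woodin cardinals of $P$ above $\eta$. Fix a name $\dot w\in(P|\theta)[g]$ for an enumeration of $\mathbb R\cap P[g]$ in the collapse of $\delta$. For *every* $h\supseteq g$ generic at $\delta$, Lemmas 2.3 and 2.4 give
$$x(n)=m\iff(n,m,z,\dot w_h)\in S\iff(P|\lambda)[h]\text{ certifies }\langle(n,m,z,\dot w_h)\rangle .$$
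So $x(n)=m$ iff the last statement is forced over $(P|\lambda)[g]$. Hence $x\in P[g]$, a contradiction. $\square$

**Theorem 2.6.** *If $M$ is a minimal mouse, then $\mathbb R\cap M=A_{\rm HYP}$.*

*Proof.* Corollary 2.5 with $\eta=0$ gives $A_{\rm HYP}\subseteq M$. Given any real $z$, Lemma 2.1 provides a minimal mouse $P$ and a generic $h$ with $z\in P[h]$. By Corollary 2.5, $A(z)$ is contained in the countable set $P[h]$. Thus $(*)$ holds, and Corollary 1.6 gives $\mathbb R\cap M\subseteq A_{\rm HYP}$. $\square$

This proves Theorem 0.1.

**Remark 2.7.** The argument is not circular. Lemma 2.1 applies the Comparison Lemma only in $V[G]$, where $(*)$ is automatic. We apply it in $V$ only after $(*)$ has been proved there.

## 3. $\Sigma_n^*$ Correctness: Martin's Theorem

The $\Sigma_n^*$ sets are built from inductive sets by complements, finite unions and real quantifiers. Rudominer used his theorem to reprove Martin's result [Ma] that all $\Sigma^*_n$ reals lie in $A_{\rm HYP}$. His induction [Ru2, §3] can start directly from our certificates.

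**Lemma 3.1.** *For each $\Sigma^*_n$ set $S$ there are an integer $m$ and a formula $\psi$ with the following property. If $P$ is a minimal mouse, $g$ is generic at $\eta$, and $\delta_1<\delta_2<\cdots$ are the Woodin cardinals of $P$ above $\eta$, then for all reals $z\in P[g]$,*
$$z\in S\iff(P|\delta_m)[g]\models\psi[z,\eta,g].$$

*Proof.* For inductive $S$, use Lemmas 2.3 and 2.4, with $m=2$. Complements and finite unions are immediate. Suppose $m$ and $\psi$ work for $S$. Then $\exists y\,(z,y)\in S$ holds iff
$$(P|\delta_{m+1})[h]\models\psi[(z,y),\delta_1,h]$$
for some $h\supseteq g$ generic at $\delta_1$ and some $y\in P[h]$. This condition is first order over $(P|\delta_{m+1})[g]$. It is sufficient by the choice of $\psi$, and necessary by Lemma 2.1 and elementarity. $\square$

**Corollary 3.2** (Martin). *If there are $\omega$ Woodin cardinals, then every $\Sigma_n^*$ real belongs to $A_{\rm HYP}$.*

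*Proof.* Let $M$ be a minimal mouse. By Lemma 3.1, the real is definable over a proper initial segment of $M$. Apply Theorem 2.6. $\square$
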